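\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sys}{sys}

\begin{document}
\title[A short proof of rigidity for complete manifolds]{A short proof of Zhu's rigidity theorems for complete manifolds with nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of three theorems of Jintian Zhu: the rigidity of complete manifolds of nonnegative scalar curvature that map properly to $T^{n-1}\times\mathbf R$ with nonzero degree, and two sharp $2$-systole inequalities with their equality cases. We apply the Schoen--Yau identity to graphs in $M\times\mathbf R$ to get an $L^2$ estimate for Hessians, and deduce the splitting from the Riesz representation theorem. The proof takes no limit of hypersurfaces and builds no foliation. It quotes neither Kazdan's deformation theorem, nor the Cheeger--Gromoll theorem, nor the corresponding theorems for closed manifolds.
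\end{abstract}

\maketitle

\section{Introduction}

A metric of nonnegative scalar curvature on the torus $T^n$ is flat, by Schoen and Yau \cite{SY79} for $n\le 7$ and by Gromov and Lawson \cite{GL80} in general. When the lower bound is positive, rigidity can be expressed through the \emph{spherical $2$-systole} $\sys_2(M,g)$, the infimum of the areas of homotopically nontrivial smooth maps $\mathbf S^2\to M$. Bray, Brendle and Neves \cite{BBN} proved that $\inf R(g)\cdot\sys_2(M,g)\le 8\pi$ for closed $3$-manifolds with $\pi_2\neq0$, and identified the equality case. Zhu \cite{Z20} extended this to closed manifolds of dimension $n\le 7$ that map to $\mathbf S^2\times T^{n-2}$ with nonzero degree.

On an open manifold an area-minimizing sequence may escape to infinity. Zhu \cite{Z23} dealt with this problem and proved the following three theorems, the first of which has its origin in \cite{GL83}. Our purpose is to give them a simpler proof. Throughout, $M$ is connected.

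\begin{theorem}\label{Thm1}
Let $(M^n,g)$, $3\le n\le 7$, be complete, open and orientable, with $R(g)\ge0$. If there is a smooth proper map $F:M\to T^{n-1}\times\mathbf R$ of nonzero degree, then $(M,g)$ is the Riemannian product of a flat $(n-1)$-torus with $\mathbf R$.
\end{theorem}

\begin{theorem}\label{Thm2}
Let $(M^3,g)$ be complete and open, with $R(g)>0$ and $\pi_2(M)\ne0$. Then
\begin{equation}\label{Eq: systole}
\inf_M R(g)\cdot\sys_2(M,g)\le 8\pi,
\end{equation}
with equality exactly when the universal cover is the Riemannian product of a round $2$-sphere with $\mathbf R$.
\end{theorem}

\begin{theorem}\label{Thm3}
Let $(M^n,g)$, $3\le n\le 7$, be complete, open and orientable, with $R(g)>0$. If there is a smooth proper map $F:M\to\mathbf S^2\times T^{n-3}\times\mathbf R$ of nonzero degree, then $\pi_2(M)\neq0$ and \eqref{Eq: systole} holds, with equality exactly when the universal cover is the Riemannian product of a round $2$-sphere with $\mathbf R^{n-2}$.
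\end{theorem}

The main difficulty is to split off a line, and we know of three earlier ways to do so. In \cite{Z23}, curvature estimates give a limit of $\mu$-bubbles. For Theorems \ref{Thm1} and \ref{Thm3} this limit is shown to be compact by metric deformations and the Calabi--Yau volume estimate, and a foliation is then built around it. The second way is to deform the ambient metric as in Kazdan \cite{Kazdan}, conclude that $\Ric\ge0$, and apply the Cheeger--Gromoll theorem \cite{CG}. See \cite{CL,CRZ} for the bound $R\ge0$. For a positive bound this route is suggested in a remark of \cite{Z23} and carried out, in a related setting, by Gromov and Zhu \cite{GZ}. Thirdly, Chen and Hong \cite{CH} derive Theorem \ref{Thm1} from noncompact weighted minimal slicings and a spectral splitting theorem.

Here is the idea of our proof. The identity behind the dimension descent of Schoen and Yau holds for any hypersurface, so it applies to the graph of $tw$ in $M\times\mathbf R$. Its term of order $t^2$ leads to
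\begin{equation}\label{Eq: Hessian}
\int_M|\nabla^2w|^2\le\int_M(\Delta w)^2\qquad\text{whenever $\nabla w$ has compact support.}
\end{equation}
The point is that $w$ may take different constant values on different ends. If $M$ did not split, then \eqref{Eq: Hessian} and the Riesz representation theorem would force such a function to differ from a constant by an element of $L^2$. This is impossible, because comparison with a $\mu$-bubble shows that both sides of $M$ have infinite volume. The remaining flat factors come from the same argument on cyclic covers.

Thus one identity serves for both the inequalities and the rigidity. From geometric measure theory we use only compactness and regularity for minimizing boundaries in dimension at most $7$, and the monotonicity formula. The rest of the analysis is linear, and needs no comparison geometry.

Several ingredients are borrowed. The $\mu$-bubbles are Gromov's \cite{Gromov}. Choosing their potentials so that they must meet a fixed compact set is an idea of \cite{Z23}, and related volume estimates appear in \cite{Z24,BZ}. Descent with Perelman's weighted scalar curvature \cite{Perelman} is a known form of the method of \cite{SY79,GL83}; see \cite{ChuZhu}. For graphs the identity goes back to \cite{SY81}; it has recently been used to control Hessians \cite{WZ}, and graphs are used to stretch weighted metrics in \cite{OAI}. By Bochner's formula \eqref{Eq: Hessian} is an integrated form of $\Ric\ge0$. Accordingly Lemma \ref{Lem: Hessian} is our substitute for the deformation arguments of \cite{Kazdan,Z23,GZ}, and it takes from the last two the idea of only increasing the metric. The linear splitting argument is in the spirit of Li--Tam \cite{LT} and Carron \cite{Carron}, and ends with the cutoff argument of Yau's $L^2$ Liouville theorem \cite{Yau}.

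Section \ref{Sec: 2} contains the identity and the construction of $\mu$-bubbles. In Section \ref{Sec: 3} we prove the volume and Hessian estimates and split off a line. The three theorems follow by induction in Section \ref{Sec: 4}.

\section{The weighted $h$-minimizing boundary}\label{Sec: 2}

For a metric $g$ and a smooth function $f$, the \emph{weighted scalar curvature} is
$$
S(g,f)=R(g)-2\Delta f-|\nabla f|^2 .
$$
The operator $\Delta_f=\Delta+\langle\nabla f,\nabla\,\cdot\,\rangle$ is symmetric for $e^f\mathrm d\mu_g$, and for $u>0$ we have
\begin{equation}\label{Eq: change weight}
S(g,f+2\log u)=S(g,f)-4u^{-1}\Delta_fu .
\end{equation}
Let $\Sigma$ be a hypersurface with unit normal $\nu$, second fundamental form $A=\nabla\nu$ and mean curvature $H$. Put $H_f=H+\partial_\nu f$. Under a variation with velocity $\varphi\nu$, the derivative of $H_f$ is
$$
J\varphi=-\Delta_f^\Sigma\varphi-(|A|^2+P)\varphi,\qquad P=(\Ric-\nabla^2f)(\nu,\nu).
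$$

\begin{lemma}\label{Lem: identity}
In any dimension, and for any smooth $\varphi>0$ on $\Sigma$,
\begin{equation}\label{Eq: identity}
S(g|_\Sigma,f+\log\varphi)=S(g,f)+|A|^2+H_f^2+\frac{2J\varphi}{\varphi}+|\nabla^\Sigma\log\varphi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Gauss equation and $\Delta f=\Delta^\Sigma f+H\partial_\nu f+\nabla^2f(\nu,\nu)$ give
$$
S(g|_\Sigma,f)=S(g,f)+H_f^2-|A|^2-2P .
$$
Adding $\log\varphi$ to the weight adds $-2\varphi^{-1}\Delta^\Sigma_f\varphi+|\nabla^\Sigma\log\varphi|^2$. Now substitute the definition of $J$.
\end{proof}

By a \emph{complete band} we mean a complete connected oriented manifold $(M^n,g)$ without boundary, $3\le n\le7$, together with a smooth open set $\Omega_0$ such that $\partial\Omega_0$ is compact and both $\Omega_0$ and its complement are unbounded. A \emph{cross-section} is the oriented boundary of a smooth open set that agrees with $\Omega_0$ outside a compact set. Cross-sections are closed, possibly disconnected, and homologous to each other.

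Smoothing one half of the signed distance to $\partial\Omega_0$, we get a smooth proper surjection $\rho:M\to\mathbf R$ with $|\nabla\rho|\le1$ whose regular level sets are cross-sections. We may assume that $\Omega_0=\{\rho<0\}$. Let $K=\{|\rho|\le1\}$, and let $\zeta$ be a smooth nondecreasing function of $\rho$ that vanishes near $\rho=0$ and equals $\pm1$ where $\pm\rho\ge1$. From now on $L>2$ ranges over the numbers such that $\pm L$ are regular values of $\rho$. Define
$$
h_L=-\frac{3\zeta}{L-|\rho|}\qquad\text{on }\{|\rho|<L\}.
$$
Outside $K$ we have $|\nabla h_L|\le h_L^2/3$. Hence
\begin{equation}\label{Eq: h}
h_L^2-2|\nabla h_L|>0\ \text{ outside }K,\qquad h_L\to0\ \text{ in }C^1_{\rm loc}\text{ as }L\to\infty .
\end{equation}

The next lemma is standard (compare \cite{Gromov} and \cite[Section 3]{CL}).

\begin{lemma}\label{Lem: bubble}
Let $g'\ge g$ be a metric and $f$ a function, both smooth on a neighborhood of $\{|\rho|\le L\}$. Among sets $\Omega$ of finite perimeter with $\Omega\triangle\Omega_0\Subset\{|\rho|<L\}$, the functional
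$$
\mathcal A_L(\Omega)=\int_{\partial^*\Omega}e^f\,\mathrm d\mathcal H^{n-1}_{g'}+\int_{\Omega\triangle\Omega_0}|h_L|e^f\,\mathrm d\mu_{g'}
$$
has a minimizer. Its boundary $\Sigma_L$ is a cross-section with $H_f=h_L$, and it carries a smooth function $f'$ such that
\begin{equation}\label{Eq: bubble}
S(g'|_{\Sigma_L},f')\ge S(g',f)+h_L^2-2|\mathrm dh_L|_g .
\end{equation}
\end{lemma}

\begin{proof}
We work in the metric $g'$. For small $\epsilon>0$, the field $\xi=\nabla\rho/|\nabla\rho|$ satisfies $|\Div(e^f\xi)|\le|h_L|e^f$ on $\{L-\epsilon\le|\rho|<L\}$. By the divergence theorem, $\mathcal A_L(\Omega)$ does not increase if we remove $\{\rho>L-\epsilon\}$ from $\Omega$ and add $\{\rho<-L+\epsilon\}$. The compactness theorem for sets of finite perimeter therefore gives a minimizer. In the metric $e^{2f/(n-1)}g'$ it locally minimizes perimeter plus the integral of a smooth function, and such sets have smooth boundary when $n\le7$ (see \cite[Section 2]{ZZ}).

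The volume term equals $-\int(1_\Omega-1_{\Omega_0})h_Le^f$. So, for the outer normal $\nu$, the first variation gives $H_f=h_L$ and the second variation says that $J-\partial_\nu h_L$ is a nonnegative operator. Let $\varphi>0$ be its first eigenfunction on each component of $\Sigma_L$. Then $J\varphi/\varphi\ge\partial_\nu h_L\ge-|\mathrm dh_L|_g$, because $g'\ge g$. Take $f'=f+\log\varphi$ and apply \eqref{Eq: identity}.
\end{proof}

\section{Volume and Hessian estimates}\label{Sec: 3}

Fix $\sigma\ge0$. We call a closed Riemannian manifold $(\Sigma,\gamma)$ \emph{$\sigma$-positive} if $S(\gamma',f)>\sigma$ everywhere for some metric $\gamma'\ge\gamma$ and some function $f$. This section proves the following.

\begin{proposition}\label{Prop: splitting}
Let $(M,g)$ be a complete band with $R(g)\ge\sigma$ in which no cross-section is $\sigma$-positive. Then $M$ is a Riemannian product $N\times\mathbf R$ with $N$ closed.
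\end{proposition}

We keep these hypotheses for the two lemmas below.

\begin{lemma}\label{Lem: volume}
Both $\{\rho>1\}$ and $\{\rho<-1\}$ have infinite volume.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lem: bubble} with $g'=g$ and $f=0$. Since $\Sigma_L$ is not $\sigma$-positive, it meets $K$ by \eqref{Eq: h} and \eqref{Eq: bubble}. For large $L$ it has $|H|\le1$ in the compact set $\{|\rho|\le2\}$. The monotonicity formula \cite[\S17]{Simon}, used at a point of $\Sigma_L\cap K$, gives $\area(\Sigma_L)\ge c$ with $c>0$ independent of $L$. For any regular value $s$ of $\rho$, minimality yields
$$
c\le\mathcal A_L(\{\rho<s\})\longrightarrow\area(\{\rho=s\})\qquad\text{as }L\to\infty .
$$
The lemma follows from the coarea formula, since $|\nabla\rho|\le1$.
\end{proof}

Let $\mathcal W$ be the space of smooth functions on $M$ whose gradient has compact support. Note that $\zeta\in\mathcal W$.

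\begin{lemma}\label{Lem: Hessian}
The inequality \eqref{Eq: Hessian} holds for every $w\in\mathcal W$.
\end{lemma}

\begin{proof}
Identify $M$ with the graph of $tw$ in the Riemannian product $M\times\mathbf R$. The induced metric is $g_t=g+t^2\mathrm dw^2\ge g$, and the upward unit normal $\nu$ has vertical component $\varphi=(1+t^2|\nabla w|^2)^{-1/2}$. With $f_t=\log\varphi$ we have $e^{f_t}\mathrm d\mu_{g_t}=\mathrm d\mu_g$.

The vertical unit vector is $\varphi\nu+T$, where the tangential part $T$ corresponds to $t\varphi^2\nabla w$. Vertical translation preserves the mean curvature $H=-\Div(t\varphi\nabla w)$, so
$$
J\varphi=-T(H)=t^2\langle\nabla w,\nabla\Delta w\rangle+O(t^4).
$$
Also $A=-t\varphi\nabla^2w$. Hence \eqref{Eq: identity}, with zero ambient weight, gives
$$
S_t:=S(g_t,f_t)=R(g)+t^2q+O(t^4),\qquad q=|\nabla^2w|^2+(\Delta w)^2+2\langle\nabla w,\nabla\Delta w\rangle .
$$
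The error is uniform and vanishes off the support of $\nabla w$. Integration by parts shows that \eqref{Eq: Hessian} is equivalent to $\int_Mq\le0$.

Suppose that $\int_Mq>0$. Let $D$ be a compact connected smooth domain whose interior contains $K$ and the support of $\nabla w$. Write $\bar q>0$ for the mean of $q$ on $D$, and $\|\cdot\|_D$ for the norm of $L^2(D,g)$. The $L^1$ Poincar\'e inequality, applied to $\psi^2$, gives
$$
\Big|\int_D(q-\bar q)\psi^2\Big|\le C\|\psi\|_D\|\nabla\psi\|_D .
$$
Since $R(g)\ge\sigma$, it follows that for small $t$ and all $\psi\in C_c^\infty(M)$,
\begin{equation}\label{Eq: form}
\begin{split}
\int_M\big(4|\mathrm d\psi|_{g_t}^2&+(S_t-\sigma)\psi^2\big)\,\mathrm d\mu_g\\
&\ge\|\nabla\psi\|_D^2-Ct^2\|\psi\|_D\|\nabla\psi\|_D+(t^2\bar q-Ct^4)\|\psi\|_D^2\\
&\ge(t^2\bar q-C't^4)\|\psi\|_D^2 .
\end{split}
\end{equation}
Fix such a $t$ with $\delta:=t^2\bar q-C't^4>0$. Then fix $L$ with $2|\nabla h_L|<\delta$ on $K$, and a smooth function $0\le V\le\delta$ that is supported in $D$ and equals $\delta$ on $K$.

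On a bounded connected smooth open set containing $\{|\rho|\le L\}$, let $u>0$ be the first Dirichlet eigenfunction of $-4\Delta_{f_t}+S_t-\sigma-V$ in the metric $g_t$. Its eigenvalue is nonnegative by \eqref{Eq: form}, so \eqref{Eq: change weight} gives
$$
S(g_t,f_t+2\log u)\ge\sigma+V .
$$
But $V+h_L^2-2|\nabla h_L|>0$ on all of $\{|\rho|<L\}$. Lemma \ref{Lem: bubble} therefore produces a $\sigma$-positive cross-section, contrary to our hypothesis.
\end{proof}

\begin{proof}[Proof for Proposition \ref{Prop: splitting}]
It suffices to find a nonconstant function with zero Hessian. Indeed, its gradient flow identifies $M$ with a Riemannian product $N\times\mathbf R$, and $N$ is compact because otherwise this product would have only one end.

Suppose that there is no such function. Then there is a constant $C$ with
\begin{equation}\label{Eq: coercive}
\|\nabla w\|_{L^2(K)}\le C\|\nabla^2w\|_{L^2(M)}\qquad\text{for all }w\in\mathcal W .
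\end{equation}
If not, take $w_j$ with $\|\nabla w_j\|_{L^2(K)}=1$, $\int_Kw_j=0$ and $\|\nabla^2w_j\|_{L^2(M)}\to0$. The Poincar\'e inequality on connected domains containing $K$, applied to $|\nabla w_j|$ and then to $w_j$, bounds $w_j$ in $H^2_{\rm loc}$. By Rellich's theorem a subsequence converges in $H^1_{\rm loc}$. The limit is nonconstant and has zero Hessian, which we have excluded.

Since $\nabla\zeta$ is supported in $K$, \eqref{Eq: coercive} and Lemma \ref{Lem: Hessian} give $|\int_M\langle\nabla\zeta,\nabla w\rangle|\le C\|\Delta w\|_{L^2}$ on $\mathcal W$. By the Riesz representation theorem there is $v\in L^2(M)$ such that
$$
\int_M\langle\nabla\zeta,\nabla w\rangle=\int_Mv\,\Delta w\qquad\text{for all }w\in\mathcal W .
$$
Put $U=\zeta+v$. Taking $w\in C_c^\infty(M)$ shows that $U$ is weakly harmonic, hence smooth. Taking $w=\zeta$ shows that $\int_M\langle\nabla U,\nabla\zeta\rangle=0$. So for any compactly supported cutoff $\eta$ equal to $1$ on $K$,
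$$
0=\int_M\langle\nabla U,\nabla(\eta^2v)\rangle=\int_M\eta^2|\nabla U|^2+2\int_M\eta v\langle\nabla U,\nabla\eta\rangle ,
$$
and therefore $\|\eta\nabla U\|_{L^2}\le2\|v\|_{L^2}\sup|\nabla\eta|$. By completeness we may let $\eta\to1$ with $\sup|\nabla\eta|\to0$. Thus $U$ is constant. As $U-\zeta\in L^2$, Lemma \ref{Lem: volume} forces this constant to be both $1$ and $-1$, a contradiction.
\end{proof}

\section{Proof for the three theorems}\label{Sec: 4}

We first put the hypotheses in a form suited to induction. Fix $\sigma\ge0$. On an oriented Riemannian manifold $X$, consider forms
$$
\Theta=\omega\wedge\mathrm d\theta_1\wedge\dots\wedge\mathrm d\theta_k\qquad(k\ge0),
$$
where the $\theta_i:X\to\mathbf R/\mathbf Z$ are smooth maps and $\omega$ is a closed $2$-form such that
\begin{equation}\label{Eq: large}
\sigma\cdot\area(i)\ge8\pi\quad\text{for every immersion $i:\mathbf S^2\to X$ with }\int_{\mathbf S^2}i^*\omega\ne0 .
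\end{equation}
For $\sigma=0$ this means that there is no such immersion. Condition \eqref{Eq: large} passes to submanifolds, to covers and to larger metrics. We call a closed manifold \emph{$\sigma$-large} if some such $\Theta$ of top degree has nonzero integral. We call a complete band \emph{$\sigma$-large} if some such $\Theta$ has nonzero integral over one, hence every, cross-section.

The cross-sections of a $\sigma$-large band are $\sigma$-large. In the other direction, \emph{a connected closed $\sigma$-large manifold $N^m$ with $3\le m\le7$ is covered by a $\sigma$-large band $\tilde N$}. To see this, note that $\theta=\theta_{m-2}$ is not null-homotopic. After lifting it through a finite cover of the circle we may assume that it is onto on $\pi_1$. Then
$$
\tilde N=\{(x,s)\in N\times\mathbf R:\theta(x)=s\bmod1\}
$$
is a connected cover of $N$, which we give the lifted metric. The function $s$ is proper and onto, and its regular levels are copies of regular fibers of $\theta$. By Poincar\'e duality, the integral of $\omega\wedge\mathrm d\theta_1\wedge\dots\wedge\mathrm d\theta_{m-3}$ over such a fiber is $\pm\int_N\Theta\ne0$.

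The inductions start from the fact that a connected closed $\sigma$-large surface $N$ satisfies
\begin{equation}\label{Eq: GB}
\int_NR=4\pi\chi(N)\le\sigma\area(N).
\end{equation}
This follows from \eqref{Eq: large} if $N$ is a sphere, and from $\chi(N)\le0$ otherwise.

\begin{lemma}\label{Lem: descent}
A closed $\sigma$-large manifold $(N^m,\gamma)$ with $2\le m\le6$ is not $\sigma$-positive.
\end{lemma}

\begin{proof}
Suppose that it is. After enlarging $\gamma$ and passing to a component on which $\Theta$ has nonzero integral, we may assume that $N$ is connected and that $S(\gamma,f)\ge\sigma+\delta$ with $\delta>0$. If $m=2$ this contradicts \eqref{Eq: GB}, since $\int_NS(\gamma,f)\le\int_NR$. If $m\ge3$, apply Lemma \ref{Lem: bubble} to $\tilde N$ with the lifted weight and with $L$ large. By \eqref{Eq: h} we get a cross-section of dimension $m-1$ that is both $\sigma$-positive and $\sigma$-large, which is impossible by induction.
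\end{proof}

\begin{proposition}\label{Prop: rigidity}
Let $(M^n,g)$ be a $\sigma$-large complete band with $R(g)\ge\sigma$. Then $M=N\times\mathbf R$ with $N$ closed and $\int_N\Theta\neq0$. Moreover $R(g)\equiv\sigma$, and the universal cover of $M$ is $Y\times\mathbf R^{n-2}$, where $Y$ is a round $2$-sphere if $\sigma>0$ and the Euclidean plane if $\sigma=0$.
\end{proposition}

\begin{proof}
The splitting follows from Lemma \ref{Lem: descent} and Proposition \ref{Prop: splitting}. A cross-section is homologous to a multiple of $N\times\{0\}$, so $\int_N\Theta\ne0$. Thus $N$ is $\sigma$-large, and its scalar curvature is at least $\sigma$. If $n=3$, then \eqref{Eq: GB} shows that $N$ has constant scalar curvature $\sigma$. If $n>3$, apply the statement in dimension $n-1$ to $\tilde N$.
\end{proof}

\subsection{Proof for Theorem \ref{Thm1}}
Write $F=(\theta_1,\dots,\theta_{n-1},s)$. The function $s$ is proper and onto, so any regular sublevel set makes $M$ a complete band. The integral of $\mathrm d\theta_1\wedge\dots\wedge\mathrm d\theta_{n-1}$ over a cross-section is $\pm\deg F$. The form $\omega=\mathrm d\theta_{n-2}\wedge\mathrm d\theta_{n-1}$ pulls back to an exact form on every sphere, so $M$ is $0$-large. By Proposition \ref{Prop: rigidity}, $M=N\times\mathbf R$ with $N$ closed and flat, and $\int_N\mathrm d\theta_1\wedge\dots\wedge\mathrm d\theta_{n-1}\ne0$.

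After a homotopy, each $\mathrm d\theta_i$ is harmonic on $N$, hence parallel because $N$ is closed and flat. These forms are then independent at every point. So $(\theta_1,\dots,\theta_{n-1}):N\to T^{n-1}$ is a finite covering, and $N$ is a flat torus.\qed

\subsection{Proof for Theorem \ref{Thm2}}
Passing to the universal cover changes neither $\inf R(g)$ nor $\sys_2$, so assume that $M$ is simply connected. Then $H_2(M;\mathbf Z)=\pi_2(M)\ne0$. This group is torsion-free, since $H_3(M;\mathbf Z/p)=0$ for every prime $p$. Each of its classes is represented by a closed oriented embedded surface. By de Rham's theorem there are thus a connected such surface $\Sigma$ and a closed $2$-form $\omega$ on $M$ with $\int_\Sigma\omega\ne0$. Since $M$ is simply connected, $\Sigma$ separates it, and by Stokes' theorem both sides are unbounded. So $M$ is a complete band with cross-section $\Sigma$.

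The rest does not use that $n=3$. Suppose that $\inf R(g)\cdot\sys_2(M,g)\ge8\pi$, and put $\sigma=8\pi/\sys_2(M,g)\le\inf R(g)$. A sphere on which $\omega$ has nonzero integral is homotopically nontrivial, so $M$ is $\sigma$-large. Proposition \ref{Prop: rigidity} gives $R(g)\equiv\sigma$. Hence equality holds in \eqref{Eq: systole}, and the universal cover is the product of a round sphere with $\mathbf R^{n-2}$. Conversely, suppose that the universal cover is such a product, with a sphere of radius $r$. Every homotopically nontrivial sphere lifts and projects onto the first factor with nonzero degree. So $\sys_2(M,g)=4\pi r^2$, while $R(g)=2/r^2$.\qed

\subsection{Proof for Theorem \ref{Thm3}}
Write $F=(p,\theta_1,\dots,\theta_{n-3},s)$, and let $\omega$ be the pullback by $p$ of the area form of $\mathbf S^2$. As before $s$ makes $M$ a complete band, and $\omega\wedge\mathrm d\theta_1\wedge\dots\wedge\mathrm d\theta_{n-3}$ has integral $\pm4\pi\deg F\ne0$ over cross-sections. If $\pi_2(M)$ were trivial, $M$ would be $0$-large, and Proposition \ref{Prop: rigidity} would give $R(g)\equiv0$. Hence $\pi_2(M)\ne0$, and the second paragraph of the preceding proof applies unchanged.\qed

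\begin{thebibliography}{99}

\bibitem{BZ} Y. Bi and J. Zhu, \emph{Curvature-free effects from volume growth and ends-counting and their applications}, arXiv:2605.12403.

\bibitem{BBN} H. Bray, S. Brendle, and A. Neves, \emph{Rigidity of area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. \textbf{18} (2010), 821--830.

\bibitem{Carron} G. Carron, \emph{Th\'eor\`emes de l'indice sur les vari\'et\'es non-compactes}, J. Reine Angew. Math. \textbf{541} (2001), 81--115.

\bibitem{CRZ} S. Cecchini, D. R\"ade, and R. Zeidler, \emph{Nonnegative scalar curvature on manifolds with at least two ends}, J. Topol. \textbf{16} (2023), 855--876.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem{CH} J. Chen and H. Hong, \emph{Intermediate curvature and splitting theorem}, arXiv:2604.26529.

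\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. (2) \textbf{199} (2024), 707--740.

\bibitem{ChuZhu} J. Chu and J. Zhu, \emph{A non-spin method to the positive weighted mass theorem for weighted manifolds}, arXiv:2305.12909.

\bibitem{Gromov} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{GL80} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. (2) \textbf{111} (1980), 209--230.

\bibitem{GL83} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem{GZ} M. Gromov and J. Zhu, \emph{Area and Gauss--Bonnet inequalities with scalar curvature}, Comment. Math. Helv. \textbf{99} (2024), 355--395.

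\bibitem{Kazdan} J. L. Kazdan, \emph{Deformation to positive scalar curvature on complete manifolds}, Math. Ann. \textbf{261} (1982), 227--234.

\bibitem{LT} P. Li and L.-F. Tam, \emph{Harmonic functions and the structure of complete manifolds}, J. Differential Geom. \textbf{35} (1992), 359--383.

\bibitem{OAI} OpenAI, \emph{Positive scalar curvature and uniform codimension-two width}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{SY79} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{SY81} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, Canberra, 1983.

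\bibitem{WZ} G. Wang and Y. Zhang, \emph{Stability of the Riemannian positive mass theorem in all dimensions}, arXiv:2609.01540.

\bibitem{Yau} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

\bibitem{ZZ} X. Zhou and J. J. Zhu, \emph{Existence of hypersurfaces with prescribed mean curvature I -- generic min-max}, Camb. J. Math. \textbf{8} (2020), 311--362.

\bibitem{Z20} J. Zhu, \emph{Rigidity of area-minimizing $2$-spheres in $n$-manifolds with positive scalar curvature}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3479--3489.

\bibitem{Z23} J. Zhu, \emph{Rigidity results for complete manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{125} (2023), 623--644; arXiv:2008.07028.

\bibitem{Z24} J. Zhu, \emph{Calabi--Yau type theorem for complete manifolds with nonnegative scalar curvature}, arXiv:2402.15118.

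\end{thebibliography}
\end{document}
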